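\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumptions}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Degree two K3 fibrations with arbitrary fibres]{Log canonical models of degree two K3 fibrations with arbitrary fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

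\begin{abstract}
Thompson reconstructed the relative log canonical model of a threefold fibred by K3 surfaces of degree two from data on the base curve, assuming that the general fibre is a double plane and that every fibre of the model is hyperelliptic or unigonal. He conjectured that the second assumption is automatic. We disprove this, determine exactly when the assumption holds, and prove a structure theorem, with a converse, that needs neither assumption. Every stalk of the relative log canonical algebra is a finite intersection of rings of $\mu_m$-invariants of hyperelliptic algebras with $m\le 8$ and of unigonal algebras with $m\le 6$. Both bounds are optimal.
\end{abstract}
\maketitle

\section{Introduction}

This paper describes the relative log canonical model of a threefold fibred by K3 surfaces of degree two, with no hypothesis on the shape of its fibres.

Let $\pi\colon X\to S$ be such a fibration over a nonsingular curve, with polarisation $\calL$. Its relative log canonical algebra and model are
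\[\calR=\bigoplus_{n\ge0}\pi_*\big((\omega_X\otimes\calL)^{[n]}\big),\qquad X^c=\mathbf{Proj}_S\,\calR .\]
Building on work of Catanese and Pignatelli \cite{CP} on genus two fibrations, Thompson \cite[Theorem 5.2]{Th1} reconstructs $\calR$ from a $5$-tuple of data on $S$ and characterises the $5$-tuples that arise. He makes four assumptions.
\begin{enumerate}
\item[(T1)] $\calL\cong\calO_X(H)\otimes\pi^*\calM$, for a prime divisor $H$ flat over $S$ and a line bundle $\calM$.
\item[(T2)] $(X,H)$ is canonical.
\item[(T3)] $\calL$ is invertible and globally generated on the general fibre.
\item[(T4)] For each $s\in S$, the algebra $\calR\otimes k(s)$ is either \emph{hyperelliptic}, of the form $\C[x_1,x_2,x_3,z]/(z^2-f_6(x))$, or \emph{unigonal}, of the form $\C[x_1,x_2,x_3,y,z]/(g_2(x),\,z^2-g_6(x,y))$ with $g_6(0,0,0,1)\ne0$.
\end{enumerate}
Here and below $x_i,y,z$ have degrees $1,2,3$. Thompson conjectures that (T4) follows from (T1) and (T2), and he leaves open the case of a unigonal general fibre \cite[Section 2.1]{Th1}. The conjecture turns out to be false, so a general theorem has to allow new kinds of fibres.

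Our construction starts from the graded ring $R$ of the generic fibre and the element $h\in R_1$ that defines $H$. Let $t$ be a local parameter at $s\in S$. A \emph{weighting} $w$ of \emph{level} $m$ gives $t$ the weight $m$ and gives integer weights to a set of generators of $R$. An explicit formula \eqref{cdef} attaches an integer $c(w)$ to it, and the polynomials of degree $n$ and weight at least $nc(w)$ span a subalgebra $R^w\subset R$. We single out \emph{hyperelliptic} and \emph{unigonal} weightings (Definition \ref{standard}). For these, $R^w$ is the ring of $\mu_m$-invariants of an algebra over $\calO_{S,s}[t^{1/m}]$ that satisfies (T4).

The main result holds under Assumptions \ref{ass}. These follow from (T1) and (T2) alone, and they also allow the general fibre to be unigonal. As $\calM$ only twists $\calR$, we take it to be trivial.

\begin{thm}\label{main}
Let $(X,\pi,\calL)$ satisfy Assumptions \ref{ass}. Then its associated pair $(R,h)$ is admissible \textup{(}Definition \ref{adm}\textup{)}, and for every closed point $s\in S$
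\begin{equation}\label{formula}
\calR_s=\bigcap_w R^w,
\end{equation}
where $w$ runs over the hyperelliptic weightings of level at most $8$ and the unigonal weightings of level at most $6$. One weighting for each component of the fibre $X^c_s$ suffices, and each component has multiplicity at most $8$. None of these three bounds can be lowered, even under \textup{(T1)} and \textup{(T2)}.

Conversely, for any admissible pair $(R,h)$, the algebras \eqref{formula} are the stalks of the relative log canonical algebra of a triple $(X,\pi,\calL)$ that satisfies Assumptions \ref{ass} and has $(R,h)$ as its associated pair.
\end{thm}

Admissibility here is a condition on the generic fibre only. We also find the exact scope of the $5$-tuple construction.

\begin{thm}\label{scope}
Assumptions \textup{(T1)} and \textup{(T2)} imply \textup{(T3)}. They do not imply \textup{(T4)}, even if $X$ and $H$ are smooth and $\pi$ is semistable. Given \textup{(T1)} and \textup{(T2)}, condition \textup{(T4)} holds at $s$ if and only if $K_{X^c}\sim0$ near $X^c_s$.
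\end{thm}

On the positive side, Proposition \ref{CY} shows that (T3) implies the other three assumptions for a nef line bundle on a Calabi-Yau threefold.

The closest earlier work, besides \cite{Th1}, concerns limits of K3 surfaces of degree two after base change; see Shah \cite{Sh}, Thompson \cite{Th2} and Laza \cite{La}. Testing an equation over a discrete valuation ring against weights in all coordinate systems is an idea of Koll\'ar \cite{Ko97}, developed in \cite{AFK}. For nondegenerate hypersurfaces, the description of pluricanonical forms by weights is explained in \cite{Re}. Our treatment of triple conics combines Shah's normal form with Tate's minimal Weierstrass models.

\medskip\noindent\emph{Notation.} We work over $\C$ and write $\K=\C(S)$. A \emph{divisor over $s$} is a divisorial valuation of $\C(X)$ whose centre on $S$ is the closed point $s$. Discrepancies are written $a(E;X,H)$, as in \cite{KM}. The symbol $\doteq$ means equality up to a nonzero constant.

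\section{The Relative Log Canonical Model and its Generic Fibre}

As in \cite[Definition 2.1]{Th1}, we consider a normal threefold $X$ with a flat projective morphism $\pi\colon X\to S$ whose general fibre is a K3 surface with at worst Du Val singularities. The divisorial sheaf $\calL$ is nef and big of square $2$ on the general fibre. We ask that $\omega_X\otimes\calL$ be $\Q$-Cartier, but we do not need this for the two factors separately.

\begin{assumption}\label{ass}
The triple $(X,\pi,\calL)$ has the following properties.
\begin{enumerate}[(i)]
\item $\calL\cong\calO_X(H)\otimes\pi^*\calM$, where $\calM$ is a line bundle and $H$ is a reduced divisor that has no vertical components and is Cartier on the generic fibre.
\item $(X,H)$ is log canonical, and $a(E;X,H)\ge0$ for every divisor $E$ over a closed point of $S$.
\end{enumerate}
\end{assumption}

The sheaf $\calM$ twists $\calR_n$ by $\calM^n$, and we suppress it. By the log minimal model programme for threefolds, $\calR$ is finitely generated (see \cite[Lemma 2.3 and Remark 2.4]{Th1}). The model $(X^c,H^c)$ is normal, has the same algebra $\calR$, and has $K_{X^c}+H^c$ ample over $S$. Its discrepancies are at least those of $(X,H)$ \cite[Section 3.8]{KM}.

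The \emph{associated pair} $(R,h)$ consists of $R=\bigoplus_n H^0(X_\K,nH)$ and the section $h\in R_1$ defining $H$. By Mayer's theorem \cite{Ma} (see the proof of \cite[Proposition 2.7]{Th1}), $R\otimes\overline\K$ is hyperelliptic or unigonal. Minimal generators and relations can be chosen over $\K$. After completing the square and the cube and rescaling, $R$ is therefore one of
\begin{align}
&\K[x_1,x_2,x_3,z]/(z^2-f(x)),\tag{H}\\
&\K[x_1,x_2,x_3,y,z]/(q(x),\ z^2-y^3-a(x)y-b(x)),\tag{U}
\end{align}
where $f,q,a,b$ have degrees $6,2,4,6$.

\begin{defn}\label{adm}
A pair $(R,h)$, with $R$ of the form (H) or (U) and $0\neq h\in R_1$, is \emph{admissible} if, over $\overline\K$, the surface $\Proj R$ has at worst Du Val singularities and $(\Proj R,\{h=0\})$ is log canonical.
\end{defn}

The morphism $X_\K\to\Proj R$ is crepant, so associated pairs are admissible.

Fix a rational $3$-form $\omega$ on $X$ with no horizontal zeros or poles. For $p\in R_n$ put $\Omega_p=(p/h^n)\,\omega^{\otimes n}$. This identifies each stalk $\calR_s$ with a subalgebra of $R$.

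\begin{lemma}\label{birat}
\begin{enumerate}[\upshape(i)]
\item An element $p\in R_n$ lies in $\calR_s$ if and only if $\ord_E\Omega_p\ge0$ for all divisors $E$ over $s$. It suffices to test the components of $X^c_s$.
\item Let $F$ be a component of $X^c_s$ and let $E_1,\dots,E_r$ be divisors over $s$ different from $F$. Then some homogeneous $p\in\calR_s$ of positive degree has $\ord_F\Omega_p=0$ and $\ord_{E_j}\Omega_p>0$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The form $\Omega_p$ is a section of $n(K_{X^c}+H^c)$ near $X^c_s$ exactly when it is regular along the components of $X^c_s$. If $D_p$ is the divisor of this section, then
\[\ord_E\Omega_p=n\,a(E;X^c,H^c)+\ord_ED_p,\]
and both terms are nonnegative. This proves (i). The centres of the $E_j$ do not contain $F$. By ampleness we can choose $D_p$ to contain these centres but not $F$, which proves (ii).
\end{proof}

\subsection{Remarks on Thompson's Assumptions}

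Here we prove Theorem \ref{scope}.

\begin{lemma}\label{T3}
\textup{(T1)} and \textup{(T2)} imply \textup{(T3)} and Assumptions \ref{ass}.
\end{lemma}
\begin{proof}
As $(X,H)$ is canonical, $X$ and $H$ are smooth at the generic point of every curve in $H$ \cite[Theorem 2.29]{Ko13}. So on a general fibre $H_s$ is a smooth Cartier divisor. Being nef and big it is connected, of genus two. The system $|H_s|$ cuts out the complete canonical system on it, because $H^1(\calO_{X_s})=0$, and hence has no base points.
\end{proof}

\begin{example}\label{counter}
Let $V$ be the double plane $z^2=x_2^4(x_2^2+x_3^2)+x_1f_5(x)$, where $f_5$ is a general quintic with $f_5(0,0,1)=1$. It is smooth by Bertini's theorem. Let $S$ be a small Zariski neighbourhood of $0\in\mathbb A^1_t$, and put $X'=V\times S$ and $H'=\{x_1=t^4x_3\}$.

The only singular point of $H'$ is $x_1=x_2=z=t=0$. There we set $x_3=1$ and use $x_2,z,t$ as local coordinates on $X'$. The equation of $H'$ becomes
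\[z^2=x_2^4+t^4+(\text{terms of order at least $5$ in }x_2,t).\]
Blow up the point, and then blow up the line $z=0$ in the exceptional plane. Call the result $\varphi\colon X\to X'$ and let $E$ be the second exceptional divisor. The line is transverse to the strict transform of $V$, so the central fibre of $X$ is reduced with simple normal crossings. The strict transform $H$ of $H'$ is smooth, as it meets $E$ in the smooth curve $z^2=x_2^4+t^4$. So (T1) and (T2) hold.

The surface has multiplicity two along both centres, so $K_X+H=\varphi^*(K_{X'}+H')-E$. Hence the degree $n$ part of $\calR_0$, the stalk at $t=0$, consists of the polynomials $p$ over $\calO_{S,0}$ with $\ord_E(p/x_3^n)\ge n$. Along $E$ the functions $t,x_2,z$ have orders $1,1,2$, and $x_1$ has order at least $4$.

The algebra is stable under $z\mapsto-z$ and does not contain $z$. So its elements of degree at most $3$ lie in the subalgebra $\calO_{S,0}[x_1,x_2,x_3,tz]$. But it contains $x_1z$, which is not in this subalgebra. It therefore needs a generator of degree $4$, and (T4) fails by Nakayama's lemma.
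\end{example}

This example also shows that the semistable case of the conjecture, stated as \cite[Theorem 2.9]{Th1}, needs a further hypothesis. The proof given there passes to a Kulikov model, which can change $\calR$. In the example that model is $X'$, and $(X',H')$ is not canonical.

\begin{prop}\label{crit}
Assume \textup{(T1)} and \textup{(T2)}. Then \textup{(T4)} holds at $s$ if and only if $K_{X^c}\sim0$ near $X^c_s$.
\end{prop}
\begin{proof}
If (T4) holds then, by flatness, $X^c$ is a complete intersection of type $(2,6)$ in $\PP(1,1,1,2,3)$ over a neighbourhood of $s$. Its canonical class is trivial by adjunction.

Conversely, shrink $S$ and choose $\omega$ to generate $\omega_{X^c}$. Then $h\in\calR_s$ has divisor $H^c$, which is relatively ample. The pair $(X^c,H^c)$ is canonical. So $X^c$ is smooth at all but finitely many points of $H^c$, and by adjunction $H^c$ is normal with Du Val singularities and $K_{H^c}\sim H^c|_{H^c}$. Thus $H^c\to S$ is the relative canonical model of a genus two fibration.

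The sheaves $\calO(nH^c)$ are Cohen-Macaulay \cite[Corollary 5.25]{KM}, so we have exact sequences
\[0\longrightarrow\calO_{X^c}((n-1)H^c)\stackrel{h}{\longrightarrow}\calO_{X^c}(nH^c)\longrightarrow\omega_{H^c}^{\otimes n}\longrightarrow0 .\]
The first higher direct image of the left hand term vanishes. For $n\ge2$ this is Kawamata-Viehweg vanishing. For $n=1$ it is generically zero and torsion free \cite[Theorem 2.1]{Ko86}. So $\calR_s/(h)$ is the relative canonical algebra of $H^c$.

By a theorem of Mendes Lopes \cite[Theorem 3.7]{ML}, recalled in the proof of \cite[Lemma 4.1]{CP}, the ring $\calR_s/(h,t)$ has one of the two forms in (T4), with two variables $x_i$ in place of three. As $t,h$ is a regular sequence, its generators and relations lift to $\calR_s/(t)$, with $h$ as the third variable. A lifted quadratic relation still does not involve $y$. Completing the square in $z$ gives (T4).
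\end{proof}

This completes the proof of Theorem \ref{scope}. The next proof adapts an argument of Kawamata \cite[Proposition 4.2]{Ka}.

\begin{prop}\label{CY}
Suppose that $S$ is projective, $X$ has canonical singularities, $\omega_X$ is the pull-back of a line bundle on $S$, and $\calL$ is invertible and $\pi$-nef. Then \textup{(T3)} implies \textup{(T1)}, \textup{(T2)} and \textup{(T4)}.
\end{prop}
\begin{proof}
By the base point free theorem, $X\to X^c$ is a crepant morphism and $\calL$ comes from a relatively ample line bundle $L$ on $X^c$. After a twist from $S$, the direct image of $L$ is globally generated. By (T3), the base ideal $\mathfrak b$ of $|L|$ is trivial outside a finite sum $T$ of fibres.

We claim that $(X^c,\mathfrak b)$ is klt. If not, fix a rational $\epsilon>0$ with $(X^c,\epsilon T)$ klt. The log canonical threshold $\gamma$ of $\mathfrak b$ on this pair is less than $1$. Let $\Delta$ be $\epsilon T$ plus $\gamma$ times an average of general members of $|L|$. Then $(X^c,\Delta)$ is log canonical and has a minimal log canonical centre $Z$ inside the base locus.

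By subadjunction \cite[Theorem 4.1]{FG}, $(K_{X^c}+\Delta)|_Z\sim_\Q K_Z+\Delta_Z$ with $(Z,\Delta_Z)$ klt, and $L|_Z-K_Z-\Delta_Z\equiv(1-\gamma)L|_Z$ is ample. In dimension at most two this forces $H^0(Z,L)\ne0$ \cite[Theorem 3.1]{Ka}. The first higher direct image of $I_Z\otimes L$ vanishes \cite[Theorem 11.1]{Fu}, so these sections extend near the fibre. This contradicts the choice of $Z$.

Let $Y\to X$ be a log resolution of $\mathfrak b$, with fixed divisor $G$. The coefficients of $K_{Y/X}-G$ are integers greater than $-1$, so this divisor is effective. A general member of the free part is smooth and irreducible. Its image $H\subset X$ is therefore a horizontal prime member of the system, and $(X,H)$ is canonical. Now Proposition \ref{crit} gives (T4).
\end{proof}

\section{Weightings of the Generic Algebra}

For the rest of the paper we impose only Assumptions \ref{ass}. Fix $s\in S$ with local parameter $t$. For $m\ge1$ put $\calO_m=\calO_{S,s}[u]/(u^m-t)$, on which $\mu_m$ acts by scaling $u$. Consider presentations
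\begin{equation}\label{pres}
R=\K[x_1,x_2,x_3,y,z]/(Q,\ z^2-g)
\end{equation}
in which $h$ is one of the $x_i$, and $Q,g\in\K[x_1,x_2,x_3,y]$ have degrees $2$ and $6$.

Give the variables integer weights, and put $w(\alpha)=m\ord_s\alpha$ for $\alpha\in\K$. The weight $w(P)$ of a polynomial is the least weight of its terms. Set
\[\xi_i=u^{-w(x_i)}x_i,\qquad\eta=u^{-w(y)}y,\qquad\zeta=u^{-w(z)}z.\]
The \emph{initial form} $\bar P\in\C[\xi,\eta,\zeta]$ is the reduction of $u^{-w(P)}P$ modulo $u$. It is a $\mu_m$-eigenvector, whose character records $w(P)$ modulo $m$. Every eigenvector is an initial form.

\begin{defn}
These data are a \emph{weighting of level $m$} if $w(g)\ge2w(z)$ and no $\xi_i$ divides $\bar Q$.
\end{defn}

A weighting defines a flat complete intersection
\[B=\calO_m[\xi_1,\xi_2,\xi_3,\eta,\zeta]/(u^{-w(Q)}Q,\ \zeta^2-u^{-2w(z)}g)\ \subset\ R\otimes_\K\K(u).\]
Let $W=\Proj B$, with special fibre $W_0$. No $\xi_i$ vanishes on a component of $W_0$. The components of the special fibre of the normalisation of $W$ restrict to finitely many divisors over $s$, and we say that these \emph{belong to $w$}. Each such divisor $E$ satisfies
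\begin{equation}\label{ratio}
\frac{\ord_E(x_i/x_j)}{\ord_E t}=\frac{w(x_i)-w(x_j)}{m}.
\end{equation}

Let $\rho$ be the $2$-form on $\Proj R$ given by the Poincar\'e residue of the two equations in \eqref{pres}. Then $\omega=\kappa\,\rho\wedge dt$ for some $\kappa\in\K^*$. Define
\begin{equation}\label{cdef}
\begin{split}
d(w)&=w(Q)+w(z)-w(y),\\
c(w)&=d(w)+1-m-w(\kappa)+w(h)-w(x_1)-w(x_2)-w(x_3).
\end{split}
\end{equation}
For $p\in R$ let $\nu_w(p)$ be the greatest weight of a polynomial representing $p$. Averaging over $\mu_m$ shows that this is also the greatest $e$ with $p\in u^eB$. We put
\[R^w=\bigoplus_{n\ge0}\{p\in R_n:\nu_w(p)\ge nc(w)\}.\]
This is the ring of $\mu_m$-invariants of $\bigoplus_n u^{nc(w)}B_n\cong B$.

The integer $c(w)$ comes from adjunction. Let $\omega_W$ be the residue of the equations of $B$, multiplied by $du$; it generates the dualising sheaf of $W$ where some $\xi_i\neq 0$. Changing variables, and using $dt\doteq u^{m-1}du$, we find
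\begin{equation}\label{omega}
\omega\doteq u^{w(h)-c(w)}\omega_W,\qquad
\Omega_p\doteq\frac{u^{-nc(w)}p}{h_w^n}\,\omega_W^{\otimes n},
\end{equation}
where $h_w=u^{-w(h)}h$ is one of the $\xi_i$.

\begin{lemma}\label{necessary}
Let $p\in R_n$ with $n\geq1$. If $\Omega_p$ is regular along the divisors belonging to $w$, then $p\in R^w$. In particular $\calR_s\subset R^w$. If $\Omega_p$ vanishes along all these divisors, then $\nu_w(p^N)>Nnc(w)$ for some $N$.
\end{lemma}
\begin{proof}
Let $A$ be the local ring of $W$ at a generic point of $W_0$, and let $\mathfrak c\subset A$ be the conductor of its normalisation. The regular $3$-forms on the normalisation are $\mathfrak c\,\omega_W$. Regular forms pull back to regular forms, so \eqref{omega} gives $u^{-nc(w)}p/h_w^n\in\mathfrak c^n\subset A$. As $B/uB$ has no embedded primes, $u^{-nc(w)}p\in B$. With Lemma \ref{birat}(i) this proves the first two claims. Under the last hypothesis $u^{-nc(w)}p$ lies in every minimal prime of $B/uB$, so it is nilpotent modulo $u$.
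\end{proof}

\begin{defn}\label{standard}
A weighting is \emph{hyperelliptic} if
\[Q=y,\qquad g=f(x),\qquad w(y)=0,\qquad w(z)=\lfloor w(f)/2\rfloor.\]
It is \emph{unigonal} if, for some $\lambda\in\K$ and $k\in\Z$,
\[Q=q(x)-\lambda y,\qquad g=y^3+a(x)y+b(x),\qquad w(y)=2k,\qquad w(z)=3k,\]
where $w(\lambda y)>w(q)$ and $\bar q$ has rank at least $2$.
\end{defn}

In both cases $B/uB$ has the corresponding form in (T4), $W$ is normal, and $\calO_W(1)$ is invertible. The form $\omega_W$ generates the canonical sheaf everywhere. The fibre $W_0$ is reduced unless $w$ is hyperelliptic and $w(f)$ is odd, in which case it has multiplicity two.

\section{Reconstructing the Components of a Fibre}

We now show that each component of $X^c_s$ comes from one of these weightings. The idea is to choose coordinates in which the centre of the component on $\PP^2$, together with its $\mu_m$-translates, spans the plane. A sextic can be badly singular along such a set only if it is a triple conic.

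\begin{prop}\label{component}
For each component $F$ of $X^c_s$ there is a hyperelliptic or unigonal weighting $w$, of some level $m$, with the following properties.
\begin{enumerate}[\upshape(i)]
\item The differences $w(x_i)-w(x_j)$ generate $\Z/m$.
\item If $p\in R_n$ and $\nu_w(p)\ge nc(w)$, then $\ord_F\Omega_p\ge0$. If the first inequality is strict, so is the second.
\item $F$ belongs to $w$. Its multiplicity in $X^c_s$ is $2m$ if $w$ is hyperelliptic with $w(f)$ odd, and is $m$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the linear coordinates.} Put $v=\ord_F/\ord_Ft$. There is a basis $x_1=h,x_2,x_3$ of $R_1$ such that
\begin{equation}\label{orth}
v\Big(\sum\alpha_ix_i/h\Big)=\min_i v(\alpha_ix_i/h)\qquad(\alpha_i\in\K).
\end{equation}
Indeed, $v$ extends to the function field of the normal integral scheme $X^c\times_S\operatorname{Spec}\widehat\calO_{S,s}$, so $l\mapsto v(l/h)$ defines a norm on $R_1\otimes\widehat\K$. Over a complete discretely valued field any nonzero vector extends to an orthogonal basis. A sufficiently close basis of $R_1$ is still orthogonal.

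Let $m$ be the least common denominator of the $v(x_i/h)$, and set $w(x_i)=m\,v(x_i/h)$. Then (i) holds. Choose a divisor $F'$ of $\C(X)(u)$ over $F$. It is unramified over $F$, since $m$ divides $\ord_Ft$. The functions $\xi_i/h$ are units at $F'$, and their residues give the generic point of an irreducible subvariety $C\subset\PP^2$.

The orbit $\mu_m C$ does not lie in a line. Otherwise its linear span would be a proper invariant subspace, so an eigenvector $\bar l$, with $l\in R_1$, would vanish on $C$. This contradicts \eqref{orth}.

\emph{Step 2: the remaining coordinates.} Along with $w$ we construct an auxiliary weighting $w^*$ of level $12m$, with $w^*(x_i)=12w(x_i)$. Its objects are marked with a star, so $u=u_*^{12}$. We shall arrange that
\begin{equation}\label{compare}
B\subset B^*,\qquad d(w)=\lfloor d(w^*)/12\rfloor .
\end{equation}

\emph{Case A.} Suppose that $R$ has the form (H) and that $(\PP^2,\frac12\{\bar f=0\})$ is log canonical at the generic point of $C$. Take both $w$ and $w^*$ to be hyperelliptic. Then \eqref{compare} is clear.

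\emph{Case B} consists of all the other possibilities. Suppose first that $R$ has the form (H). The non log canonical locus of $(\PP^2,\frac12\{\bar f=0\})$ is connected, by Nadel vanishing for the coefficient $\frac12-\epsilon$. It contains $\mu_mC$, so it does not lie in a line. It is therefore a curve of degree at least two, and its components have multiplicity at least three in $\bar f$. Hence $\bar f\doteq\bar q^{\,3}$ for a quadratic form $q$ over $\K$, and $C\subset\{\bar q=0\}$. After rescaling $z$ and $q$ we have $f=q^3+b$ with $w(b)>3w(q)$. If instead $R$ has the form (U), then $C\subset\{\bar q=0\}$ because $q=0$ in $R$.

So throughout Case B we have a presentation
\[R=\K[x_1,x_2,x_3,y,z]/(q-\lambda y,\ z^2-y^3-ay-b),\qquad\lambda\in\{0,1\}.\]
Put $\psi=\min(w(a)/4,\,w(b)/6)\in\frac1{12}\Z$. If $\lambda=1$ then $2\psi>w(q)$. By Step 1, either the conic $\{\bar q=0\}$ is smooth, or it consists of two lines exchanged by $\mu_m$ and $C$ is not their common point.

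Let $a_0=\bar a$ if $w(a)=4\psi$ and $a_0=0$ otherwise, and define $b_0$ likewise. We may assume that $\bar q$ does not divide both $a_0$ and $b_0$. If it does, write $a=qa_1+a_2$ and $b=qb_1+b_2$, with
\[w(qa_1)\ge4\psi,\qquad w(a_2)>4\psi,\qquad w(qb_1)\ge6\psi,\qquad w(b_2)>6\psi.\]
If $\lambda=0$, replace $(a,b)$ by $(a_2,b_2)$. If $\lambda=1$, replace $(q,a,b)$ by
\[\big(q+\tfrac13a_1,\quad a_2+b_1-\tfrac13a_1^2,\quad b_2-\tfrac13a_1(a_2+b_1)+\tfrac2{27}a_1^3\big),\]
which leaves $f=q^3+aq+b$ and $\bar q$ unchanged. In either case $\psi$ increases; for $\lambda=1$ this uses $w(a_1)>2\psi$ and $w(b_1)>4\psi$. If the process did not stop, then $a$ and $b$ would be $t$-adic limits of multiples of $q$, or $f$ would be a limit of cubes. Both conditions are Zariski closed, and both contradict admissibility.

Let $w^*$ be the unigonal weighting with $w^*(y)=24\psi$ and $w^*(z)=36\psi$. Then $d(w^*)/12=w(q)+\psi$. Put $k=\lfloor\psi\rfloor$. If $\lambda=0$ or $2k>w(q)$, let $w$ be unigonal with $w(y)=2k$ and $w(z)=3k$. Otherwise let $w$ be hyperelliptic; in that case $2k\le w(q)<2k+2$, so $w(z)=\lfloor3w(q)/2\rfloor=w(q)+k\le 3\psi$. Either way $d(w)=w(q)+k$, and \eqref{compare} holds.

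\emph{Step 3: the auxiliary model is log canonical.} Let $F^*$ be a divisor of $\C(X)(u_*)$ over $F'$. Let $l$ be a general $\C$-linear combination of the $\xi_i$, with divisor $L$ on $W^*$. We claim that $(W^*,W^*_0+L)$ is log canonical at the generic point of the centre of $F^*$. By inversion of adjunction \cite{Kk}, it is enough to show that $(W^*_0,L)$ is semi log canonical there.

In Case A the surface $W_0^*$ is $\zeta^2=\bar f$, and the centre dominates $C$, so the claim holds by hypothesis. In Case B the surface is
\[\bar q=0,\qquad\zeta^2=\eta^3+a_0\eta+b_0 ,\]
where $\eta$ and $\zeta$ now refer to $w^*$. The centre either is the point $\xi_1=\xi_2=\xi_3=0$ or dominates $C$. Near that point the surface is the cone $\{\bar q=0\}\subset\C^3$, of rank at least two. A general plane section is a node, so the pair is semi log canonical.

If the centre dominates $C$, it is not contained in $L$. Take a general point $P\in C$, which is a smooth point of the conic. Then on the conic
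\begin{equation}\label{orders}
\ord_Pa_0\le4\quad\text{or}\quad\ord_Pb_0\le6 .
\end{equation}
To see this, recall that $a_0$ and $b_0$ are eigenvectors and are not both divisible by $\bar q$. If the conic is smooth, they have degrees $8$ and $12$ on it, and $P$ either is a general point of the conic or has at least three translates. If the conic is a pair of exchanged lines, one of $a_0,b_0$ is nonzero on both lines, where their degrees are $4$ and $6$.

It remains to check that the branch curve $\eta^3+a_0\eta+b_0=0$, with coefficient $\frac12$, is log canonical over $P$. This is automatic at points of multiplicity at most two. At a triple point we have $\eta=0$, and $\beta=\min(\frac12\ord_Pa_0,\frac13\ord_Pb_0)$ is at most $2$ by \eqref{orders}. Make the weighted blow-up in which a parameter at $P$ and $\eta$ have weights in the ratio $1:\beta$. Its log discrepancy is a positive multiple of $1+\beta-\frac32\beta\ge0$. The leading form of the cubic has no $\eta^2$ term and is not $\eta^3$, so it has no triple factor. Adjunction to the exceptional curve now proves the claim.

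\emph{Step 4: descent.} Eliminating $y$ changes $\rho$ by at most a sign, so $w$ and $w^*$ have the same $\kappa$ up to sign. By \eqref{cdef}, \eqref{omega} and \eqref{compare},
\[\omega_W\doteq u_*^{\,e}\cdot\frac{\omega_{W^*}}{u_*},\qquad e=12+12d(w)-d(w^*)>0 .\]
Let $P\in B_n\subset B^*_n$ with $n\ge1$. By Step 3, the form $(P/l^n)(\omega_{W^*}/u_*)^{\otimes n}$ has order at least $-n$ along $F^*$. The function $l/h$ is a unit at $F^*$. Hence $(P/h^n)\omega_W^{\otimes n}$ has order greater than $-n$ along $F^*$, and by the Hurwitz formula also along $F'$.

Choosing $P$ not to vanish at the centre of $F'$ on $W$, we get $a(F';W,\{h=0\})>-1$. This discrepancy is an integer, since $K_W$ and $\{h=0\}$ are Cartier. So it is nonnegative. As $F'$ is unramified over $F$, property (ii) follows from \eqref{omega}.

If $F$ did not belong to $w$, then Lemmas \ref{birat}(ii) and \ref{necessary} would give $p\in R_n$ with $\ord_F\Omega_p=0$ and $\nu_w(p)>nc(w)$. This contradicts (ii). So a component of $W_0$ lies over $F$. It is unramified over $F$, which gives the multiplicity in (iii).
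\end{proof}

\section{Bounding the Levels}

Throughout this section $w$ is the weighting attached to a component $F$ by Proposition \ref{component}, and $m$ is its level. We show that a weighting of large level splits into two smaller ones, whose conditions together imply its own. The following lemma forbids this.

\begin{lemma}\label{split}
Let $w'$ and $w''$ be weightings with the same presentation as $w$, whose levels add up to $m$. Suppose that $w'+w''=w$ on the $x_i$, and that $w'+w''\le w$ on $y$ and $z$. Suppose also that either $Q=y$, or the term of $Q$ in $x_1^2$ has least weight for both $w'$ and $w''$. Then
\[d(w')+d(w'')\le d(w)-2 .\]
\end{lemma}
\begin{proof}
By \eqref{ratio} and the minimality of $m$, the divisor $F$ does not belong to $w'$. So Lemmas \ref{birat}(ii) and \ref{necessary} give $p\in R_n$ with
\[\ord_F\Omega_p=0,\qquad\nu_{w'}(p)>nc(w'),\qquad\nu_{w''}(p)\ge nc(w'').\]
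Use the relations to eliminate $z^2$, and to eliminate $y$ or $x_1^2$ respectively. Starting from any representative of $p$ this gives the same polynomial, and it does not lower $w'$ or $w''$. That polynomial therefore has $w$-weight greater than $n(c(w')+c(w''))$. By Proposition \ref{component}(ii) we have $\nu_w(p)\le nc(w)$, so $c(w')+c(w'')\le c(w)-1$. Finally, $c-d-1$ is additive by \eqref{cdef}.
\end{proof}

For $e\in\Z^3$ put $\|e\|=\max e_i-\min e_i$. Suppose that $0<j<m$ and that $e_i\equiv jw(x_i)$ modulo $m$ for each $i$. We shall use the levels $j$ and $m-j$, with weights
\begin{equation}\label{parts}
w'(x_i)=\frac{jw(x_i)-e_i}{m},\qquad w''(x_i)=\frac{(m-j)w(x_i)+e_i}{m}.
\end{equation}
A form $P(x)$ of degree $n$ then satisfies
\begin{equation}\label{estimate}
m\,w'(P)\ge jw(P)-n\max e_i,\qquad m\,w''(P)\ge(m-j)w(P)+n\min e_i .
\end{equation}

\begin{prop}\label{hypbound}
If $w$ is hyperelliptic then $m\le8$. If moreover $w(f)$ is odd, then $m\le4$.
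\end{prop}
\begin{proof}
Assume $m\geq2$. Call a vector $e$ as above, or any translate of it by a multiple of $(1,1,1)$, a \emph{residue}. Apply Lemma \ref{split} to the hyperelliptic weightings \eqref{parts}. Since $d=\lfloor w(f)/2\rfloor$, it gives
\[w'(f)+w''(f)\le2\lfloor w(f)/2\rfloor-2 .\]
By \eqref{estimate}, the left side is at least $w(f)-6\|e\|/m$. So every residue has $\|e\|\ge m/3$, and $\|e\|\ge m/2$ if $w(f)$ is odd. If $\|e\|=m/3$, then both estimates \eqref{estimate} are equalities for $f$. In that case $\bar f$ contains a monomial in the variables where $e_i$ is greatest, and a monomial in those where it is least.

In $\Z^3/\Z(1,1,1)$, the residues and the multiples of $m$ form a lattice of index $m$, by Proposition \ref{component}(i). The hexagon $\|e\|\le r$ has area $3r^2$. By Minkowski's theorem there is a nonzero lattice point with $3\|e\|^2\le4m$. It is a residue, since $\|e\|<m$. If $w(f)$ is odd we obtain $3\lceil m/2\rceil^2\le4m$, so $m\le4$. In general we obtain $3\lceil m/3\rceil^2\le4m$, so $m\le9$ or $m=12$.

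Let $m$ be $9$ or $12$. Each prime factor of $m$ divides at most one of the three differences $w(x_i)-w(x_j)$, so one difference is a unit modulo $m$. After renumbering there is a residue $(0,1,r)$. Using the symmetry $r\mapsto1-r$, we may assume that $m/3\le r\le(m+1)/2$.

If $m=12$ and $r=4,5,6$, multiply by $3,3,2$ respectively. This gives the residues $(0,3,0)$, $(0,3,3)$, $(0,2,0)$, all of which are too short.

If $m=9$ and $r=5$, doubling gives $(0,2,1)$, which is too short. If $r=4$, doubling and translating gives $(1,3,0)$, so we are reduced to $r=3$. Then $(0,1,3)$ and $(0,3,0)$ both have $\|e\|=m/3$, so $\bar f$ contains $\xi_1^6$ and $\xi_2^6$. These have different characters, because $w(x_2)-w(x_1)$ is a unit modulo $9$. This is a contradiction.
\end{proof}

\begin{prop}\label{unibound}
If $w$ is unigonal then $m\le6$.
\end{prop}
\begin{proof}
Suppose that $m\ge7$. We first find the shape of the eigenvector $\bar q$.

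If $\bar q$ has rank three, consider a nonzero term of its determinant. If that term came from the identity permutation or a $3$-cycle, Proposition \ref{component}(i) would give $m\le2$. So, after renumbering, $\bar q$ contains $\xi_1^2$ and $\xi_2\xi_3$.

If $\bar q$ has rank two, a generator of $\mu_m$ exchanges its two factors, by the construction of $w$. So it has opposite eigenvalues on their span. The third eigenvalue is different from these, as $m>2$. After renumbering, $\bar q$ is a combination of $\xi_1^2$ and $\xi_2^2$.

We may add to all weights a fixed multiple of the degree, and we may rescale $Q$; neither operation affects $R^w$ or Proposition \ref{component}. So assume that $w(x_1)=0$ and that $x_1^2$ has coefficient $1$ in $q$. Then $w(q)=0$, $w(\lambda)>-2k$ and $d(w)=k$.

In rank three, $w(x_2)\equiv-w(x_3)$ is a unit modulo $m$, and we choose $j$ so that $e=(0,1,-1)$. In rank two, $w(x_2)\equiv m/2$ and $w(x_3)$ is a unit modulo $m/2$, and we choose an even $j$ so that $e=(0,0,2)$. Define $w'$ and $w''$ on the $x_i$ by \eqref{parts}. Put $r'=jk/m$ and $r''=k-r'$, and set
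\begin{align*}
w'(y)&=\lceil2r'\rceil-1=2k'+i', & w'(z)&=3k'+i',\\
w''(y)&=\lfloor2r''\rfloor=2k''+i'', & w''(z)&=3k''+i'',
\end{align*}
where $k',k''\in\Z$ and $i',i''\in\{0,1\}$. Then $w'(y)+w''(y)=2k-1$. Hence $i'+i''=1$, $k'+k''=k-1$ and $w'(z)+w''(z)=3k-2$.

We check that $w'$ and $w''$ are weightings. By \eqref{estimate} we have $w'(q)\ge-4/m>-1$. Also $w'(\lambda y)>-2r'+(2r'-1)=-1$. Since weights are integers, $w'(Q)=0$. The two terms of $\bar q$ found above keep weight $0$, so no $\xi_i$ divides the new initial form. The same argument applies to $w''$.

Next put $\sigma'=r'-2/m$ and $\sigma''=r''-1/m$. By \eqref{estimate}, $w'(a)\ge4\sigma'$ and $w'(b)\ge6\sigma'$, and likewise for $w''$. We have
\[\sigma'>k'+\tfrac13i'-\tfrac16,\qquad\sigma''>k''+\tfrac13i''-\tfrac16 .\]
Indeed $r'\ge k'+1/m$ if $i'=0$, while $r'>k'+\frac12$ if $i'=1$; also $r''\ge k''+\frac12i''$ and $m\ge7$. By integrality, $w'(a)\ge4k'+i'$ and $w'(b)\ge6k'+2i'$. So $w'(g)\ge2w'(z)$, and likewise for $w''$.

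Lemma \ref{split} therefore applies. But $d(w')+d(w'')=k'+k''=d(w)-1$, a contradiction.
\end{proof}

\section{Generality and Sharpness}

\begin{proof}[Proof of Theorem \ref{main}]
We have seen that $(R,h)$ is admissible. By Lemma \ref{necessary}, $\calR_s\subset R^w$ for every weighting $w$. If $p$ lies in $R^w$ for the weighting attached to each component of $X^c_s$, then $p\in\calR_s$ by Proposition \ref{component}(ii) and Lemma \ref{birat}(i). Propositions \ref{hypbound} and \ref{unibound} bound the levels of these weightings, which proves \eqref{formula}. Together with Proposition \ref{component}(iii), they also show that the multiplicities are at most $8$.

For the converse, let $(R,h)$ be admissible. Choose a smooth threefold $Y$, projective over $S$, whose generic fibre is a log resolution of $(\Proj R,\{h=0\})$. The crepant boundary on $Y_\K$ has integer coefficients, all at most $1$. Let $\Delta$ be the closure of its positive part. After blowing up inside fibres, $\Delta$ has simple normal crossings and none of its strata lies in a fibre. Then $a(E;Y,\Delta)\ge0$ for every divisor $E$ over a closed point.

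The relative log canonical model $(X,H)$ of $(Y,\Delta)$ has generic fibre $(\Proj R,\{h=0\})$, and its discrepancies are no smaller. So it satisfies Assumptions \ref{ass} and has associated pair $(R,h)$. By the first part its algebra is given by \eqref{formula}. If the curve $\{h=0\}$ is smooth, we may take $Y_\K$ to be the minimal resolution, and then $(Y,\Delta)$ itself satisfies (T1) and (T2).

To show that the bounds are sharp, consider two families $V$ over the $u$-line:
\begin{align*}
m=8:&\quad\zeta^2=\xi_1^6+\xi_2\xi_3(\xi_2^4+\xi_3^4),\\
m=6:&\quad\xi_2\xi_3-\xi_1^2=u^6\eta,\qquad\zeta^2=\eta^3+\xi_2^6+\xi_3^6 .
\end{align*}
In the first, let $\mu_8$ act on $(u,\xi_1,\xi_2,\xi_3,\zeta)$ with weights $(1,0,1,3,4)$. In the second, let $\mu_6$ act on $(u,\xi_1,\xi_2,\xi_3,\eta,\zeta)$ with weights $(1,0,1,-1,0,0)$. In both, the central fibre $V_0$ is a K3 surface with at most one node. The group acts faithfully on $V_0$ and preserves the residue $2$-form $\rho_V$.

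The quotient has generic ring $R$ of the form (H) over $\C(t)$, where $t=u^m$. For general $h\in R_1$ the curve $\{h=0\}$ is smooth, so $(R,h)$ comes from a triple satisfying (T1) and (T2). Take $\omega=\rho_V\wedge du/u$, and let $s$ be the point $t=0$.

The form $\Omega_h=\omega$ has a simple pole along $F=V_0/\mu_m$. It is regular along every other divisor over $s$, because $(V,V_0)$ is purely log terminal near $V_0$. By Lemma \ref{birat}(i), $h\notin\calR_s$ and $F$ is a component of $X^c_s$. Its multiplicity is $m$, so multiplicity $8$ occurs.

By Lemma \ref{necessary}, $h\in R^w$ unless $F$ belongs to $w$. So \eqref{formula} needs a weighting to which $F$ belongs. For a hyperelliptic or unigonal such weighting of level $m'$, the numbers $\ord_F(l/l')/\ord_Ft$, with $l,l'\in R_1$ nonzero, lie in $\frac1{m'}\Z$. Taking $l=u^{m-1}\xi_2$ and $l'=\xi_1$ shows that $m$ divides $m'$. The first family therefore needs level $8$.

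In the second family the weighting cannot be hyperelliptic. After any base change, the residues of ratios of linear forms at a divisor over $F$ lie in the function field of the conic $\xi_2\xi_3=\xi_1^2$. For a hyperelliptic weighting they would generate the function field of $\PP^2$. So this family needs a unigonal weighting of level $6$.
\end{proof}

\begin{remark}
Admissibility of a $5$-tuple \cite[Definition 5.1]{Th1} requires the resulting threefold to have canonical singularities. Theorem \ref{main} turns this into a condition on weights. Suppose that the threefold is normal with Du Val generic fibre, let $\omega$ generate its canonical sheaf near the fibre over $s$, and take $h$ general. The singularities along this fibre are canonical exactly when $\omega$ is regular along every divisor over $s$. This happens if and only if $w(h)\ge c(w)$ for all the weightings in \eqref{formula}.
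\end{remark}

\begin{remark}
Theorem \ref{main} gives the types of the weightings that are needed and the optimal bounds on their levels. We have not proved a uniform bound on the number of components of a fibre, or on the degrees of the generators of $\calR$.
\end{remark}

\end{document}
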